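# Exact Spin-Polaron Form of the Heavy Quasiparticles in the Infinite Anderson Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sum-of-squares decomposition is used to determine the low-energy spectra of the half-filled symmetric Anderson lattice at strong correlation, in any dimension and with the thermodynamic limit taken first. We prove that the heavy photoemission states have overlap tending to one with a spin polaron, made of a conduction hole at the unhybridized Fermi surface and an $f$-spin excitation. The heavy band is dispersionless, and its position, weight and line shape are obtained in closed form. The spin excitations form a sharp dispersionless line at a parametrically lower energy.

The microscopic nature of the flat bands of Kondo insulators is a long-standing question. From exact diagonalization of six-cell rings, Tsutsui *et al.* [1] argued that the heavy quasiparticle is a spin polaron rather than a hybridized $f$ electron, in line with a semiclassical analysis [2]. Their trial state had more than 90% overlap with the exact one. Later work found a gap linear in the Kondo coupling, as for electrons in a static staggered field [3,4], and followed the heavy band by series expansion [5], quantum Monte Carlo [4,6] and matrix product states [7]. The closest study is Ref. [6]. It resolves the band with the composite operator $\boldsymbol\sigma\cdot\mathbf S\,c$ and compares it with large-$N$, large-$S$ and bubble approximations. These results are numerical or approximate at weak Kondo coupling. The theorems we know of concern ground-state quantum numbers and inequalities between gaps [8].

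In this Letter we prove that the polaron picture is asymptotically exact for the infinite lattice, with quantum spins $1/2$ and no assumption of magnetic order, and we compute the spectra. We stress that the one-particle spectra are resolved to an arbitrarily small but fixed fraction of the Kondo coupling. We do not decide whether the band edge contains a pole, and we do not exclude states of vanishing relative weight below it.

We consider

$$H=-t\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm H.c.})-V\sum_{j\sigma}(c^\dagger_{j\sigma}f_{j\sigma}+{\rm H.c.})+U\sum_j(n^f_{j\uparrow}-\tfrac12)(n^f_{j\downarrow}-\tfrac12)\tag{1}$$

on a periodic hypercubic lattice of $N=L^d$ cells, with $L$ even and $d\ge1$. The lowest energy $E_0$ over all particle numbers is attained at half filling, by a unique singlet $\Omega$ [8]. We put $\hat H=H-E_0$ and $t=1$, and fix $V>0$. All limits mean $L\to\infty$ followed by $U\to\infty$, and constants $C$ are independent of $L$ and $U$.

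Let $h$ be the hopping matrix, $\epsilon_k$ its dispersion, $\int_k$ the zone average and $Q=(\pi,\dots,\pi)$. Define

$$m=\frac{2V^2}{U},\qquad E_k=\sqrt{\epsilon_k^2+m^2},\qquad \Lambda=\int_k\frac1{E_k},\qquad \omega_0=2m^2\Lambda .\tag{2}$$

The Kondo coupling is $J=4m$. We write $\rho$ for the bare density of states per spin at energy $m$. It tends to a positive constant for $d\ne2$ and grows like $\ln(1/m)$ for $d=2$. In all cases $\Lambda$ is of order $\rho\ln(1/m)$. With $\mathbf S_j$ the $f$ spin and unitary Fourier transforms, the photoemission and spin spectra are

$$A_\gamma(k,\omega)=\sum_\sigma\langle\gamma^\dagger_{k\sigma}\delta(\omega-\hat H)\gamma_{k\sigma}\rangle\quad(\gamma=c,f),\qquad S(q,\omega)=\langle\mathbf S_q^\dagger\cdot\delta(\omega-\hat H)\mathbf S_q\rangle .\tag{3}$$

Inverse photoemission follows by particle-hole symmetry. Throughout, $F$ is real, continuous and compactly supported. We prove four statements.

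(i) The one-particle spectra are

$$A_c\simeq\Big(1-\frac{\epsilon_k}{E_k}\Big)\delta(\omega-E_k),\tag{4}$$

$$A_f\simeq\Big(\frac{4V}{U}\Big)^2\Big[\rho\sqrt{\frac{\omega+m}{\omega-m}}\;\Theta(\omega-m)+\frac14\Big(1+\frac{\epsilon_k}{E_k}\Big)\delta(\omega-E_k)\Big].\tag{5}$$

Here $\simeq$ means equality after integration against $F(\omega/m)$ times any continuous function of $k$. The errors are $o(m\rho)$ and $o(m\rho V^2/U^2)$, respectively.

(ii) After integration against $F(\omega/\omega_0)$ times any continuous function of $q$, and with error $o(1)$,

$$S(q,\omega)\simeq\tfrac12\,\delta(\omega-\omega_0)+\tfrac14(2\pi)^d\delta(q-Q)\,\delta(\omega).\tag{6}$$

(iii) The polaron state

$$\Psi_F(k)=N^{-1/2}\sum_{k'}F(E_{k'}/m)\big[c_{k'\downarrow}S^z_{k-k'}-c_{k'\uparrow}S^+_{k-k'}\big]\Omega\tag{7}$$

satisfies

$$\int_k\Big\|F(\hat H/m)f_{k\downarrow}\Omega-\frac{4V}{U}\Psi_F(k)\Big\|^2=o(m\rho V^2/U^2).\tag{8}$$

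(iv) The lowest one-hole eigenvalue $e(k)$ of $\hat H$ at total momentum $k$ obeys

$$\min_ke(k)\le m+o(m),\qquad \max_ke(k)-\min_ke(k)\le C\omega_0 .\tag{9}$$

The first term of Eq. (5) is the heavy band. The state (7) is the polaron part of the ansatz of Ref. [1], with the Fermi points broadened to a shell. If $F$ is nonzero somewhere on $(1,\infty)$, the error in (8) is negligible against the weight (5). By Markov's inequality, the normalized overlap of $\Psi_F(k)$ with the exact state $F(\hat H/m)f_{k\downarrow}\Omega$ then tends to one, outside a set of momenta carrying a vanishing fraction of that weight. The mean squared overlap of the bare $f$ hole with the same energy window is only $O(m\rho V^2/U^2)$. Finally, the equation of motion gives $(\omega+\epsilon_k)^2A_c=V^2A_f$ exactly. This fixes the faint image of the heavy band in $A_c$ away from the Fermi surface.

We begin the proof with an on-site Schrieffer-Wolff transformation [9]. Let $P_j=(n^f_j-1)^2$, $v_j=c_j^\dagger f_j+f_j^\dagger c_j$, $\mathbf s_j=\frac12c_j^\dagger\boldsymbol\sigma c_j$ and $\theta=2V/U=O(m)$, with spin sums implied. We have $v_jP_j=(1-P_j)v_j$, and $v_j^2=1-4\mathbf S_j\cdot\mathbf s_j$ when $P_j=0$. Conjugation by $\prod_j\exp[\theta(1-2P_j)v_j]$ therefore gives, up to a constant,

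$$H=T+K+\frac U2\sum_jP_j+R_1+R_2,\qquad T=c^\dagger hc,\quad K=c^\dagger\Phi c,\quad \Phi_j=2m\,\boldsymbol\sigma\cdot\mathbf S_j,\tag{10}$$

$$R_1=-\theta\sum_j\big[(hc)_j^\dagger(1-2P_j)f_j+{\rm H.c.}\big]+m\sum_jP_j(v_j^2+1).\tag{11}$$

$R_2$ is a spin-rotation invariant sum of nearest-neighbor terms of norm $O(m^2)$. Since $f_j=P_jf_j+f_jP_j$, every term of $R_1$ has a factor $P_j$ on its left or right. The operators $c_j$ and $\mathbf S_j$ change by $O(m)$. The operator $f_j$ becomes $f_j+\theta[(1-2P_j)v_j,f_j]+O(m^2)$, and between states with $P_j=0$ this commutator equals $-2\boldsymbol\sigma\cdot\mathbf S_jc_j$, the known composite operator [6]. We work in the transformed frame from now on.

We first derive operator bounds at low energy. Write $(\psi,Xc)=\sum_j\bar\psi_j(Xc)_j$ and $c(\psi)=(\psi,c)$. Let $X=\sum_iX_i$, where the $X_i$ are odd in the fermions and each overlaps a bounded number of others. Then $X^\dagger X\le\{X^\dagger,X\}$ gives $\|X\|^2\le C\sum_i\|X_i\|^2$. In particular,

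$$[c(\psi),H]=c(h\psi)+O(m\|\psi\|).\tag{12}$$

If a family of operators obeys $[X(\tau),H]=-X'(\tau)+Y(\tau)$, differentiating $e^{-\tau\hat H}X(\tau)$ gives the pull-through formula

$$X(0)=e^{-\hat H/m}X(1/m)+\int_0^{1/m}e^{-\tau\hat H}\big[X(\tau)\hat H-Y(\tau)\big]d\tau .\tag{13}$$

Put $\mathcal G=(1+\hat H/m)^{-1}$ and let $\Pi_\pm$ project on $\pm\epsilon_k>0$. Modes with $\epsilon_k=0$ have vanishing density and may be assigned to either side. Let $\gamma(\psi)$ stand for $c(\Pi_+\psi)$ or $c^\dagger(\Pi_-\psi)$, the operators that annihilate the Fermi sea. Taking $X(\tau)=\gamma(e^{-\tau|h|}\psi)$ yields

$$\|\gamma(\psi)\mathcal G\|\le\|e^{-|h|/m}\psi\|+Cm\int_0^{1/m}\|e^{-\tau|h|}\psi\|\,d\tau .$$

Since $\int_ke^{-\tau|\epsilon_k|}\le C\rho/\tau$ for $\tau\le1/m$, we obtain, for $|g|\le1$,

$$\|\gamma(g(h)\delta_j)\mathcal G\|\le C\sqrt{m\rho},\qquad\|\gamma_k\mathcal G\|\le Cm/E_k,\qquad\|P_j\mathcal G\|\le Cm^2 .\tag{14}$$

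The first bound gains a factor $M^{-1/2}$ if $g$ vanishes for $|\epsilon|<Mm$. The last comes from (13) with $X=e^{-\tau U/2}(1-P_j)f_{j\uparrow}P_j$ and with its analogue for $f^\dagger_{j\uparrow}$.

By normal ordering, (14) shows that local expectation values in any eigenstate with $\hat H\le Cm$ factorize in the limit into a spin part and a Fermi-sea part. It also shows that the spins are slow. Let $B$ be a fixed polynomial in finitely many spins. Then $\|[H,B]\|\le Cm$. Every term of $[K+R_1,B]$ contains some $\mathbf s_j$ or $P_j$, so $\mathcal G[H,B]\mathcal G=o(m)$. Hence

$$\|\mathcal G^{-1}B\mathcal G\|\le C,\qquad\|[F(\hat H/m),B]\|\to0,\tag{15}$$

where the second statement holds first for $\mathcal G$ and then by polynomial approximation.

We now come to the central step, which is to write $T+K$ as a sum of squares. Such decompositions were developed for perturbation theory in Ref. [10]. For classical spins, the one below reduces to a trace inequality of the Kennedy-Lieb type [11]. Let $E=(h^2+m^2)^{1/2}$ and $\nu_\pm=\frac12(1\pm h/E)$. Define

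$$\Gamma_{kk'}=\frac{\Phi_{kk'}}{E_k+E_{k'}},\qquad a=(\nu_++\Gamma)c,\qquad b^\dagger=(\nu_--\Gamma)c,\tag{16}$$

and $\mathcal S=\int_kE_k\langle a_k^\dagger a_k+b_k^\dagger b_k\rangle$. We expand $N\mathcal S$ in powers of $\Gamma$.

- The zeroth order is $\langle T\rangle+N\int_k(E_k-m^2/2E_k)$.
- The first order is $\langle K\rangle$, because $E\Gamma+\Gamma E=\Phi$ and $\Gamma$ is traceless in spin.
- The second order is $\sum_kE_k\langle\{(\Gamma c)_k^\dagger,(\Gamma c)_k\}\rangle$.

To evaluate the last, take any real kernel $W(k,k')$, put $\xi^k=W(k,\cdot)c$, and let $X_k=N^{-1/2}\sum_je^{-ik\cdot j}\boldsymbol\sigma\cdot\mathbf S_j\xi^k_j$. In a translation-invariant state with structure factor $S(q)=\langle\mathbf S_q^\dagger\cdot\mathbf S_q\rangle$, the commutation relations give

$$\sum_\sigma\langle\{X_{k\sigma}^\dagger,X_{k\sigma}\}\rangle=2\int_{k'}S(k-k')W(k,k')^2-2\langle\mathbf S_0\cdot\xi_0^{k\dagger}\boldsymbol\sigma\xi_0^k\rangle .\tag{17}$$

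Now set $W=(E_k+E_{k'})^{-1}$ and symmetrize in $k,k'$. Introduce

$$\chi(r)=\int_0^\infty\big[e^{-\tau E}(r,0)\big]^2d\tau,\qquad D(r)=\langle\tfrac14-\mathbf S_0\cdot\mathbf S_r\rangle\quad(r\neq0),\qquad D(0)=0 .$$

Both are nonnegative, and $\chi$ vanishes on the odd sublattice. Using $\sum_r\chi(r)=\Lambda/2$, we find the exact identity

$$\frac{\langle T+K\rangle}{N}=-\int_kE_k+\mathcal S+4m^2\sum_r\chi(r)D(r)-m^2\chi(0)\big(2-3\langle P_0\rangle\big)+m^2\kappa ,\tag{18}$$

with $\kappa=8\int_kE_k\langle\mathbf S_0\cdot\xi_0^{k\dagger}\boldsymbol\sigma\xi_0^k\rangle$. Here $\chi(0)\to\chi_0=\int_k\int_{k'}(|\epsilon_k|+|\epsilon_{k'}|)^{-1}<\infty$. In any state $|\kappa|\le C\chi(0)$. In $\Omega$, (14) gives $|\kappa|\le C\sqrt{m\rho}\int_k\sqrt{\rho/E_k}\to0$.

We claim that in $\Omega$, for each fixed $M$ and $r\ne0$,

$$\int_{E_k\le Mm}\!E_k\langle a_k^\dagger a_k+b_k^\dagger b_k\rangle=o(m^2),\qquad\sum_{r'}\chi(r')D(r')\to0,\qquad\langle\mathbf S_0\cdot\mathbf S_r\rangle\to\frac{(-1)^r}4 .\tag{19}$$

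The proof has three steps.

*First, each sublattice is locally saturated.* Let $\Psi_0$ be a Néel state of the spins times the ground state of $h+m(-1)^j\sigma^z$. Its energy per cell is $-\int_kE_k+O(m^2)$. Since $\langle R_1\rangle/N=O(m^3)$ in $\Omega$, Eq. (18) gives $\mathcal S\le Cm^2$ and $\sum\chi D\le C$.

Pass to a subsequence on which all local spin correlations converge, and put $w_\tau=e^{-\tau|h|}\delta_0$. For the limiting $D$, Fatou's lemma gives $\int d\tau\sum_rw_\tau(r)^2D(r)<\infty$, whereas $\int d\tau\|w_\tau\|^2=\infty$. Hence $\sum_rw_\tau^2D/\|w_\tau\|^2\to0$ along some sequence $\tau\to\infty$.

The permutation $\mathcal P_{ij}$ of two spins satisfies $\langle(1-\mathcal P_{ij})^2\rangle=4D(i-j)$ and $\mathcal P_{il}=\mathcal P_{ij}\mathcal P_{jl}\mathcal P_{ij}$. Thus $\sqrt{D(r_0)}\le2\sqrt{D(r)}+2\sqrt{D(r+r_0)}$. Multiplying by $|w_\tau(r)w_\tau(r+r_0)|$ and summing over $r$, we get

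$$\sqrt{D(r_0)}\;\big|\overline{\cos k\cdot r_0}\big|\to0,$$

where the bar is the average with weight $e^{-2\tau|\epsilon_k|}$.

For $d=1$ and $r_0=2$ this average tends to $-1$. For $d\ge2$ take $r_0=e_1+e_2$. Then $\overline{\epsilon_k^2}\to0$ implies

$$\overline{\cos k\cdot r_0}=-\overline{\cos^2k_1}/(d-1)+o(1).$$

This stays away from zero. Indeed, the total weight is at least $1/(C\tau)$, while an $\eta$-neighborhood of the regular Fermi points $(\pm\frac\pi2,\dots,\pm\frac\pi2)$ has weight at most $C\eta^{d-1}/\tau$.

Therefore $D(r_0)=0$. By cubic symmetry and the triangle inequality, $D=0$ on the whole even sublattice. The limit state is then invariant under permutations within a sublattice, so $\langle\mathbf S_0\cdot\mathbf S_r\rangle$ equals a constant $\alpha$ at odd $r$. Its structure factor is the positive measure

$$S(dq)=\tfrac12\frac{d^dq}{(2\pi)^d}+\big(\tfrac18+\tfrac\alpha2\big)\delta_0+\big(\tfrac18-\tfrac\alpha2\big)\delta_Q .\tag{20}$$

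*Second, we bound the part of $\mathcal S$ away from the Fermi surface.* Let $0\le\zeta(\epsilon)\le1$ be smooth and supported in $\epsilon<0$. On its support, $a_k=(\Gamma c)_k+O(m^2)$. Write $m^{-2}\int_k\zeta E_k\langle a_k^\dagger a_k\rangle$ as a sum over the separation of the two spins. Integration by parts in $k$ makes this sum converge uniformly in $m$, and each term factorizes by (14). The limit is

$$8\int S(dq)\int_k\frac{\zeta(\epsilon_k)\,|\epsilon_k|\,\Theta(-\epsilon_{k-q})}{(|\epsilon_k|+|\epsilon_{k-q}|)^2}.$$

The $b$ term with $\epsilon_k>0$ gives the same. Let $\zeta$ increase to $\Theta(-\epsilon)$ and symmetrize under $k\to q-k$. The two contributions then add up to

$$8\int S(dq)\,I(q),\qquad I(q)=\int_k\frac{\Theta(-\epsilon_k)\Theta(-\epsilon_{k-q})}{|\epsilon_k|+|\epsilon_{k-q}|}.\tag{21}$$

Since $I(0)=\infty$ and $\mathcal S\le Cm^2$, we must have $\alpha=-1/4$. This is the last claim in (19). Since $I(Q)=0$ and $\int_qI=\chi_0/4$, expression (21) equals $\chi_0$. Momenta at a fixed distance from the Fermi surface thus already contribute arbitrarily close to $m^2\chi_0$ to $\mathcal S$.

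*Third, a trial state shows that there is no room for more.* Let $\ell_j$ be the ladder operator that reverses spin $j$ in $\Psi_0$. The transverse part of $K$ is $2m\sum_j(\ell_js_j'+{\rm H.c.})$, with $s'_j=s_j^\pm$. Take

$$e^{Z}\Psi_0,\qquad Z=m\sum_j(\ell_jB_j-{\rm H.c.}),$$

where the $B_j$ are translates of a fixed finite-range spin-flip bilinear, with spins reversed on the odd sublattice. Expand in nested commutators; the remainder is $O(m^3)$ per cell. A reversed spin must be restored on the same site, and $\Psi_0$ tends locally to the Fermi sea. The energy per cell therefore changes by

$$m^2\int_{\epsilon_k>0}\int_{\epsilon_{k'}<0}\big[4\,{\rm Re}\,\beta+(\epsilon_k-\epsilon_{k'})|\beta|^2\big]+o(m^2),$$

where $\beta(k,k')$ is the particle-hole amplitude of $B_j$. The infimum of the integral over trigonometric polynomials is $-\chi_0$.

$R_1$ has zero expectation in this state. $R_2$ has the same expectation per cell as in $\Omega$ up to $o(m^2)$, because the two states have the same rotation-averaged limit on a bond. Comparison with (18) gives

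$$\mathcal S+4m^2\sum_r\chi(r)D(r)\le m^2\chi_0+o(m^2).$$

Together with the second step, this proves (19).

We next turn to the motion of a conduction hole. Let $\psi=g(E/m)\delta_0$ with $g$ real, continuous and compactly supported, so that $\|\psi\|^2=O(m\rho)$. By (11) and (14), $[c(\psi),R_1+R_2]\Omega=o(m\|\psi\|)$; here we use $\|h\psi\|\le Cm\|\psi\|$. The definition of $a$ then gives

$$\big[\hat Hc(\psi)-c(E\psi)\big]\Omega=-(\psi,2Ea)\Omega-\big(\psi,(\Phi-2E\Gamma)c\big)\Omega+o(m\|\psi\|).\tag{22}$$

We show that $\mathcal G$ applied to the right side is $o(m\sqrt{m\rho})$. For the first term this is (19). In the second we write

$$\Phi-2E\Gamma=\Phi(1-y_n)+(\Phi y_n-2E\Gamma),\qquad y_n=(1-h^2/4d^2)^n .$$

Since $1-y_n=z_nh$ with a polynomial $z_n$, the operator $Z_n=(\psi,\Phi z_nc)$ is a sum of finite-range odd terms. It obeys

$$\|Z_n\|\le C_nm\|\psi\|,\qquad[Z_n,H]=(\psi,\Phi(1-y_n)c)+O(m^2\|\psi\|).$$

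As $\mathcal G[Z_n,H]\Omega=-\mathcal G\hat HZ_n\Omega$, the first piece is $O(m^2\|\psi\|)$ at fixed $n$.

The other piece is bounded by (17), with $W=y_n(\epsilon_{k'})-2E_k/(E_k+E_{k'})$. The last term of (17) is at most $C\int_{k'}W^2$, which vanishes as $m\to0$ and then $n\to\infty$. It remains to show the same for $\int W^2d\mu$, where

$$d\mu=(m\rho)^{-1}g(E_k/m)^2\,S(k-k')\,dk\,dk'\ \ge0 .$$

Functions $A(E_k)$ and $B(E_{k'})$ have real-space kernels $A_r,B_r$ supported on even $r$. Up to a negligible term in $\langle P_0\rangle$,

$$\int_k\int_{k'}S(k-k')AB=\tfrac14\int_kAB+\tfrac12A_0B_0-\sum_rD(r)A_rB_r .\tag{23}$$

If $A$ is a fixed continuous, compactly supported function of $x=E/m$, then $\sum_rD(r)A_r^2=o(m\rho)$. For averages of $e^{-sx}$ over $1\le s\le2$, this follows from $\sum\chi D\to0$. Linear combinations of such averages approximate $A$ in the norm $\sup e^{x/2}|A(x)|$, and $D\le1$, which gives the general case.

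Let $\mathcal N=\lim(m\rho)^{-1}\int_kg^2$. The total mass of $\mu$ tends to $3\mathcal N/4$. Apply (23) with $A$ and $B$ compactly supported in $E/m$. It shows that the part of $\mu$ with $E_{k'}/m$ bounded has limiting mass $\mathcal N/4$ and concentrates on $E_{k'}/m=E_k/m$. There $W\to0$.

The remaining mass $\mathcal N/2$ has $E_{k'}/m\to\infty$, where $W-y_n\to0$. Now apply (23) with the finite-range function $B=(1-y_n)^2$. Since $D(r)\to0$ at fixed even $r$,

$$\int(1-y_n)^2d\mu\to\frac{\mathcal N}2\int_k(1-y_n)^2 .$$

Using $y_n^2\le1-(1-y_n)^2$, we conclude that

$$\limsup\int W^2d\mu\le\frac{\mathcal N}2\int_k\big[1-(1-y_n)^2\big],$$

which vanishes as $n\to\infty$. This completes the estimate of (22).

Replacing $\psi$ by $(1+E/m)^{-1}\psi$ in that estimate gives $\mathcal Gc(\psi)\Omega=c((1+E/m)^{-1}\psi)\Omega+o(\sqrt{m\rho})$. Iteration and polynomial approximation extend this from $\mathcal G$ to $F(\hat H/m)$.

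We can now identify the heavy states. Split $c_0$ with a continuous cutoff that equals one for $E\le Mm$ and zero for $E\ge2Mm$, and let $B$ be a fixed spin polynomial. The low part has norm $O(\sqrt{m\rho})$. By (15) we may move $F(\hat H/m)$ past $B$ and use the result just proved.

For the high part, let the $\Pi_+$ component act on $\Omega$ and the $\Pi_-$ component act to the left on $F(\hat H/m)B$. By (14) and (15), each contributes at most $C\sqrt{m\rho/M}$. Letting $M\to\infty$, we find

$$F(\hat H/m)\,Bc_0\Omega=B\varphi_0\Omega+o(\sqrt{m\rho}),\qquad\varphi=F(E/m)c .\tag{24}$$

By the bound on $P_j$ in (14), the transformed $f_0$ equals $-2\theta\,\boldsymbol\sigma\cdot\mathbf S_0c_0+O(m^2)$ between $F(\hat H/m)$ and $\Omega$. Equation (24) and Parseval's identity then give (8). Undoing the transformation changes (7) only by an error of relative order $m$ in the mean.

The weights follow from the same relations. Subtracting $\langle c_kb_k\rangle^*$ from $\langle c_k^\dagger a_k\rangle$ and summing over spin removes $\Gamma$ and leaves $\langle c_k^\dagger c_k\rangle-2\nu_-$. By (19), this has integrated modulus $o(m\rho)$ on $E_k\le Mm$. Equation (24) with $B=1$ now gives (4).

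For (5) we need

$$G(r)=\langle\varphi_r^\dagger(\boldsymbol\sigma\cdot\mathbf S_r)(\boldsymbol\sigma\cdot\mathbf S_0)\varphi_0\rangle .$$

At $r=0$ we use $(\boldsymbol\sigma\cdot\mathbf S)^2=\frac34-\boldsymbol\sigma\cdot\mathbf S$. For $E_k\le Mm$ the equation of motion reads $(\Phi c)_k\Omega=-(\hat H+\epsilon_k)c_k\Omega+o(m)$. With (24) and (4), it yields, up to $o(m\rho)$,

$$\langle\varphi_0^\dagger\boldsymbol\sigma\cdot\mathbf S_0\varphi_0\rangle=\int_kF\,\langle c_k^\dagger F(\hat H/m)(\boldsymbol\sigma\cdot\mathbf Sc)_k\rangle=-\int_kF^2\,\frac{(E_k+\epsilon_k)(1-\epsilon_k/E_k)}{2m}=-\int_kF^2\frac m{2E_k}.$$

For $r\ne0$, permutations within a sublattice commute with $\varphi$ and leave $\Omega$ asymptotically invariant. We may therefore replace $\mathbf S_0$ and $\mathbf S_r$ by averages $\mathbf n$ and $\mathbf n'$ over disjoint sets of $n$ sites of their sublattices. By (19), $\mathbf n'=(-1)^r\mathbf n$ and $(\boldsymbol\sigma\cdot\mathbf n)^2=\frac14$ hold on $\Omega$, with errors that vanish as $n\to\infty$. Hence $G(r)=\frac14(-1)^r\langle\varphi_r^\dagger\varphi_0\rangle+o(m\rho)$. Both cases combine to

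$$G(r)=\int_kF(E_k/m)^2\Big[\frac12\Big(1+\frac m{E_k}\Big)\delta_{r0}+\frac14\Big(1+\frac{\epsilon_k}{E_k}\Big)e^{-ik\cdot r}\Big]+o(m\rho).\tag{25}$$

On this scale $\int_k\delta(\omega-E_k)\simeq2\rho\,\omega/\sqrt{\omega^2-m^2}$. Thus (25) is Eq. (5) tested against $F^2e^{-ik\cdot r}$, and positivity of $A_f$ extends it to all the stated test functions.

We now consider the spin excitations. Put $\mathcal G_0=(1+\hat H/\omega_0)^{-1}$, which also obeys (14) because $\omega_0\ll m$. We first show that, for a fixed spin polynomial $B$,

$$\mathcal G_0B\,\mathbf s_0\,\mathcal G_0=-m\Lambda\,\mathcal G_0B\,\mathbf M\,\mathcal G_0+o(m\Lambda),\qquad\mathbf M=\sum_r\lambda_r(-1)^r\mathbf S_r .\tag{26}$$

The weights are $\lambda_r\propto\int_0^{1/m}w_-(r)^2d\tau$, normalized to sum to one, where $w_\pm=\Pi_\pm e^{-\tau|h|}\delta_0$. The normalizing sum is $\Lambda/4+O(\rho)$, so $\max_r\lambda_r=O(1/\Lambda)$.

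The parts of $\mathbf s_0$ diagonal in $\Pi_\pm$ contribute $O(m\rho)$, by (14) and (15). For the pair-annihilating part we use (13) with $X=\frac12B\,c^\dagger(w_-)\boldsymbol\sigma c(w_+)$ and $Y=[X,H-T]$.

- The boundary term is $O(m\rho)$, and the $X\hat H$ term is $O(\omega_0\Lambda)$.
- In $Y$, move $c^\dagger(w_-)$ or $c(w_+)$ to the right, against $\mathcal G_0$. The terms so ordered are at most $Cm\sqrt{\rho/\tau}\sqrt{m\rho}$, and they integrate to $O(m\rho)$.
- The anticommutator produced by this reordering is $2mB\sum_rw_+(r)w_-(r)\mathbf S_r$, plus terms from $R_1+R_2$ that integrate to $O(m^2\Lambda)$.
- Dropping $e^{-\tau\hat H}$ next to $\mathcal G_0$ costs $O(\omega_0\rho)$.

Since $w_+(r)=(-1)^rw_-(r)$, this part supplies half of (26). The pair-creating part is treated by taking adjoints and supplies the other half, because $[B,\mathbf M]=O(1/\Lambda)$.

Next, $\mathbf M$ is aligned with the nearby spins. Identity (18) holds for every value of $m$. Use it as a lower bound on $\langle T+(1-\eta)K\rangle$ and subtract from $\langle T+K\rangle/N\le-\int_kE_k+Cm^2$. This gives

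$$\langle K\rangle/N\le-m^2\Lambda(1-\eta/2)+Cm^2/\eta .$$

By (26), therefore, $\langle\mathbf S_0\cdot\mathbf M\rangle\ge\frac14-o(1)$. Let $\mathbf n$ again be an average over $n$ fixed even sites. Permutation invariance gives the same bound for $\langle\mathbf n\cdot\mathbf M\rangle$. Also $\langle\mathbf M^2\rangle\le\frac14+o(1)$, as one sees by bounding the two sublattice sums separately. It follows that $\|(\mathbf M-\mathbf n)\Omega\|^2\le C/n+o(1)$.

Now insert (26) into $[K,\mathbf S_0]=4im\,\mathbf S_0\times\mathbf s_0$ and use $\mathbf S_0\times\mathbf S_j=\frac i2(\mathbf S_0-\mathbf S_j)\mathcal P_{0j}$. The terms from $R_1+R_2$ are $O(m^2)=o(\omega_0)$. We obtain

$$\mathcal G_0(\hat H/\omega_0)\,\mathbf S_0\Omega=\mathcal G_0(\mathbf S_0-\mathbf n)\Omega+O(n^{-1/2})+o(1).\tag{27}$$

The same holds at every fixed even site. Averaging over the sites of $\mathbf n$ shows that $\mathcal G_0(\hat H/\omega_0)\mathbf n\Omega$ is equally small. Thus $\mathbf n\Omega$ concentrates at energy zero and $(\mathbf S_0-\mathbf n)\Omega$ at $\omega_0$. By (19), their overlaps with $\mathbf S_r\Omega$ tend to $\frac14(-1)^r$ and $\frac12\delta_{r0}$ as $n\to\infty$. This is Eq. (6).

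It remains to prove (9), for which we combine the single-mode bound with an uncertainty relation [12]. The first inequality follows from (4). Put $\Delta=\min_ke(k)$, and let $\Psi$ be a lowest one-hole state of momentum $k$ with $e(k)\le Cm$. The first step in the proof of (19) applies to $\Psi$ averaged over the cubic group, so $\langle\mathbf S_0\cdot\mathbf S_{2e_1}\rangle_\Psi\to\frac14$. With $\mathbf C_j=\mathbf S_j\times\mathbf S_{j+2e_1}$, this gives

$$\Big|\sum_a\langle[S_q^{a\dagger},C_q^a]\rangle_\Psi\Big|=|\sin q_1|+o(1).$$

Each component $O$ of $\mathbf S_q$ or $\mathbf C_q$ obeys $\|[O^\dagger,O]\|\le C$. For $|\sin q_1|\ge\frac12$, at least one of them must therefore have $\|O\Psi\|\ge1/C$.

The double commutator $[O^\dagger,[H,O]]$ has expectation $mN^{-1}\sum_j\langle\mathbf B_j\cdot\mathbf s_j\rangle_\Psi+O(m^2)$, with bounded local spin operators $\mathbf B_j$. The sum equals $\frac12\sum_k\langle c_k^\dagger(\boldsymbol\sigma\cdot\mathbf Bc)_k\rangle_\Psi$. Let $c_k^\dagger$ act to the left for $\epsilon_k>0$ and to the right otherwise; the anticommutator vanishes in the spin sum. The second bound in (14) then shows that the double commutator is at most $Cm^2\Lambda$. Since $\hat H\ge\Delta$ in the one-hole sector,

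$$\langle O^\dagger(\hat H-\Delta)O\rangle_\Psi\le C\omega_0+\big(e(k)-\Delta\big)\big(2\|O\Psi\|^2+C\big).$$

Hence $e(k-q)-\Delta\le C[\omega_0+e(k)-\Delta]$ whenever $|\sin q_1|\ge\frac12$. Every momentum is a sum of two such $q$. Applying this twice, starting from the minimum, proves (9).

In summary, we have determined the low-energy photoemission and spin spectra of the infinite half-filled Anderson lattice at large $U$, in every dimension. The heavy band begins at $2V^2/U$, has a momentum-independent line shape with an inverse-square-root edge, and consists of the spin polarons proposed in Ref. [1]. The spin flip that carries the momentum costs only $\omega_0$, which is of order $J^2\rho\ln(t/J)$. The same scale bounds the dispersion of the lowest one-hole level.

The proofs also apply to the Kondo lattice with either sign of $J=4m$. One sets $P_j=R_1=R_2=0$, replaces $f$ by the composite operator, and uses $|m|$ for the energy scale. The sign of $m$ survives in Eq. (25), so for ferromagnetic coupling the flat band has the shape $\sqrt{(\omega-|m|)/(\omega+|m|)}$ and no edge singularity. A sharp heavy band thus appears only for antiferromagnetic coupling, although the local Néel correlations saturate in both cases. This contrast agrees with the one seen in simulations [4], where it was attributed to Kondo screening coexisting with magnetic order.
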